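\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]

\title[A short proof of the Stokes Lemma]{A short proof of the Stokes
  Lemma of the adiabatic complex WKB method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  The Stokes Lemma of Fedotov and Klopp continues the asymptotics of a
  solution of an adiabatically perturbed periodic Schr\"odinger
  equation around a branch point. We derive it from Cauchy's inequality
  and Vitali's theorem, without constructing any auxiliary solution.
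  \vskip.3cm
  \par\noindent\textsc{R\'esum\'e.}
  Le lemme de Stokes de Fedotov et Klopp prolonge autour d'un point de
  branchement l'asymptotique d'une solution d'une \'equation de
  Schr\"odinger p\'eriodique perturb\'ee adiabatiquement. Nous le
  d\'eduisons de l'in\'egalit\'e de Cauchy et du th\'eor\`eme de Vitali,
  sans construire de solution auxiliaire.
\end{abstract}
\setcounter{section}{-1}
\maketitle

\section{Introduction}
\noindent Let $V\in L^2_{loc}(\R)$ be real valued and $1$-periodic, and
let $W$ be analytic in a complex neighborhood of $\R$. The adiabatic
complex WKB method of Fedotov and Klopp~\cite{FK01,FK} describes, as
$\eps\to0^+$, the solutions of
\begin{equation}\label{family}
  -\frac{d^2f}{dx^2}+\bigl(V(x)+W(\eps x+\zeta)\bigr)f=Ef
\end{equation}
that are analytic in $\zeta$ and satisfy the \emph{consistency
  condition}
\begin{equation}\label{consistency}
  f(x+1,\zeta)=f(x,\zeta+\eps).
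\end{equation}
A basic problem is to find the domains where a given solution has the
\emph{standard behavior}
$f\sim\exp(\frac i\eps\int^\zeta\kappa\,d\zeta)\,\Psi_+$. Here $\kappa$
is the complex momentum and $\Psi_+$ is a Bloch solution.

\subsection{The Stokes Lemma}
The main new continuation tool of~\cite{FK} is the Stokes Lemma
(Lemma~5.6 there, Theorem~\ref{stokes} below). Three Stokes lines start
at a branch point of $\kappa$ and separate three sectors. Under a sign
condition, the lemma extends the standard behavior from two sectors to
the third. We give a new proof of it, which covers every position of
the Stokes lines allowed in~\cite{FK} and keeps the uniformity in $E$.

\subsection{Earlier work}
The proof in~\cite[\S9]{FK} builds a canonical line, in three different
ways according to the slope of a Stokes line. It then invokes the
existence theorem for solutions on canonical domains, expands $f$ in the
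resulting basis, estimates the Fourier coefficients of two Wronskians,
and concludes with another continuation result, the Rectangle Lemma.

The Stokes Lemma is used in~\cite{Ma}, and the method is surveyed
in~\cite{Fe11,Fe23}. We know of no other proof of the lemma, though we
have not seen the full text of these surveys. For difference
Schr\"odinger equations, horizontal continuation is proved
in~\cite{FKmero} by means of local bases of solutions, and solutions
near a turning point are constructed in~\cite{FKairy} by means of Airy
functions and a singular integral operator. Canonical domains are still
used in the recent paper~\cite{KO}.

\subsection{The new approach and its strategy}
We show that a crude upper bound suffices to continue the asymptotics.
Suppose that, in a domain without branch points, $f$ exceeds the
exponential $|\exp(\frac i\eps\int^\zeta\kappa\,d\zeta)|$ by at most a
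factor $e^{o(1)/\eps}$. If $f$ has standard behavior somewhere in this
domain, then it has it everywhere in the domain. We call this the
\emph{Upper Bound Principle}. In the Stokes Lemma, the required bound is
obtained by multiplying norms of matrices along horizontal segments.
Neither canonical domains nor any lemma of~\cite{FK} are used.

Some of the ingredients are borrowed. The passage to a difference
equation in $\zeta$ is standard in the method, and Lemma~\ref{growth} is
a rough version of~\cite[Lemma~5.2]{FK}, which is also used there to
cross a Stokes line. Iterating Cauchy's inequality about $1/\eps$ times,
on domains whose sizes differ by $O(\eps)$, is the device of
Neishtadt's averaging theorem~\cite{Ne}. The exponential closeness of
analytic solutions of difference equations with a small step, studied by
Fruchard and Sch\"afke~\cite{FS}, is a related phenomenon.

\subsection{The structure of the paper}
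Sections~\ref{sec:momentum} and~\ref{sec:standard} contain the
definitions. The results are stated in section~\ref{sec:principles}.
The Upper Bound Principle is proved in section~\ref{sec:ubp}, and the
Stokes Lemma in section~\ref{sec:stokes}.

\section{The complex momentum}\label{sec:momentum}
\noindent We fix an energy $E_0$. All geometric objects refer to
$E=E_0$, and all domains lie in the domain of analyticity of $W$.

\subsection{The transfer matrix}
Let $T(x,\zeta,E,\eps)$ be the matrix that takes the Cauchy data at $0$
of a solution of~\eqref{family} to its Cauchy data at $x$. The usual
Volterra equation shows that $T$ is analytic in $(\zeta,E)$ and that,
locally uniformly in $(x,\zeta,E)$,
\begin{equation}\label{T}
  T(x,\zeta,E,\eps)=T(x,\zeta,E,0)+O(\eps).
\end{equation}
Put $M=T|_{x=1}$ and $M_0=M|_{\eps=0}$. Then $\det M=1$ and
${\rm tr}\,M_0=\Delta(E-W(\zeta))$, where $\Delta$ is the discriminant
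of the periodic operator $-d^2/dx^2+V$. At an edge of the spectrum of
this operator, $\Delta=\pm2$ and $\Delta'\ne0$, see e.g.~\cite{Ea}.

\subsection{Branch points and regular domains}
The \emph{complex momentum} is defined by $2\cos\kappa={\rm tr}\,M_0$,
so the eigenvalues of $M_0$ are $e^{\pm i\kappa}$. It is determined up
to sign and modulo $2\pi$. In particular, $|\im\kappa|$ is single valued
and continuous. As in~\cite[\S2.1]{FK}, the points where
$\kappa\in\pi\Z$ are called \emph{branch points}, and a simply connected
domain free of them is called \emph{regular}. In a regular domain, the
two eigenvalues of $M_0$ are distinct.

\subsection{Stokes lines}\label{sec:lines}
Let $\zeta_0$ be a branch point \emph{of square root type}: the number
$E_0-W(\zeta_0)$ is an edge of the spectrum, and $W'(\zeta_0)\neq0$.
Then $1-\cos(\kappa-\kappa(\zeta_0))$ has a simple zero at $\zeta_0$. As
$1-\cos s$ is a locally invertible analytic function of $s^2$ at $0$,
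\begin{equation}\label{t}
  t=(\kappa(\zeta)-\kappa(\zeta_0))^2
\end{equation}
is a conformal coordinate near $\zeta_0$. Hence
$\int_{\zeta_0}^\zeta(\kappa-\kappa(\zeta_0))\,d\zeta=\xi^{3/2}$, where
$\xi$ is another conformal coordinate. So, near $\zeta_0$, the zero set
of
\begin{equation}\label{phi}
  \phi(\zeta)=-\im\int_{\zeta_0}^\zeta(\kappa-\kappa(\zeta_0))\,d\zeta
\end{equation}
consists of three arcs that meet at angles $2\pi/3$. Continued as level
curves of $\phi$, they are the \emph{Stokes lines}. Away from the branch
points, they are tangent to the nonzero vector
$\overline{\kappa-\kappa(\zeta_0)}$. A $C^1$ curve is called
\emph{vertical} if its tangent is nowhere parallel to $\R$.

\section{Standard behavior of solutions}\label{sec:standard}

\subsection{Consistent solutions}
Fix $X\ge1$. A \emph{consistent solution} in a domain $D$ is a function
$f$, defined for small $\eps>0$, $|x|\le X$, $\zeta\in D$ and $E$ in a
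fixed complex neighborhood of $E_0$, that is analytic in $(\zeta,E)$ and
satisfies~\eqref{family} and~\eqref{consistency}. Its Cauchy data
$F=(f,\partial_xf)^{\rm t}|_{x=0}$ satisfy
\begin{equation}\label{difference}
  F(\zeta+\eps)=M(\zeta)F(\zeta).
\end{equation}
We usually omit the arguments $E$ and $\eps$, and we write $|\cdot|$ for
the maximum norm on $\C^2$.

\subsection{Standard asymptotics}
Let $D$ be a regular domain and $\kappa$ an analytic branch of the
complex momentum on $D$. Put $\theta=\int^\zeta\kappa\,d\zeta$, with a
fixed lower limit. This function is analytic in $(\zeta,E)$ near
$D\times\{E_0\}$. Let $\Psi_+(x,\zeta,E)$ be the canonical Bloch
solution of~\cite[\S3.1]{FK}. It solves~\eqref{family} with $\eps=0$,
has the multiplier $e^{i\kappa}$ and is analytic in $(\zeta,E)$. Its
normalization plays no role below.
\begin{Def}[{\cite[Definition 3.1]{FK}}]
  A consistent solution $f$ has the \emph{standard behavior}
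  $f\sim e^{i\theta/\eps}\Psi_+$ in $D$ if, for every compact set
  $K\subset D$,
  \begin{equation}\label{standard}
    e^{-i\theta/\eps}\,(f,\partial_xf)\longrightarrow
    (\Psi_+,\partial_x\Psi_+)\quad\text{as }\eps\to0,
  \end{equation}
  uniformly for $|x|\le X$, $\zeta\in K$ and $E$ in a neighborhood of
  $E_0$ that may depend on $K$.
\end{Def}

\subsection{Growth rates}
We measure the sizes of $f$ and of $e^{i\theta/\eps}$ by
\begin{equation}\label{rates}
  h(p)=\limsup_{(\zeta,E,\eps)\to(p,E_0,0)}\eps\log|F(\zeta,E,\eps)|,
  \qquad H(p)=-\im\theta(p,E_0).
\end{equation}
The function $h$ takes its values in $[-\infty,+\infty]$ and does not
depend on the norm chosen on $\C^2$. Clearly, $h\le H$ wherever $f$ has
standard behavior.

\section{The continuation principles}\label{sec:principles}

\subsection{An estimate along horizontal lines}
The following bound holds also at branch points.
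\begin{Le}\label{growth}
  Let $f$ be a consistent solution in a domain containing a horizontal
  segment with ends $a$ and $b$, in either order. Then
  \begin{equation*}
    h(b)\le h(a)+\int_{[a,b]}|\im\kappa|\,|d\zeta|.
  \end{equation*}
\end{Le}
\begin{proof}
  Let $b$ be to the right of $a$; in the other case, use $M^{-1}$
  instead of $M$. Fix $\delta>0$ and $p\in[a,b]$. The spectral radius of
  $M_0(p,E_0)$ is $e^{|\im\kappa(p)|}$. So there are a norm on $\C^2$
  and a disk $B_p$ centered at $p$ such that
  $\|M\|\le e^{|\im\kappa(p)|+\delta}$ in $B_p$ for $(E,\eps)$ near
  $(E_0,0)$. We take $B_p$ so small that $|\im\kappa|$ varies by less
  than $\delta$ in it.

  Let $[a',b']\subset B_p$ be a subsegment of $[a,b]$, and let
  $n=\lfloor(b'-a')/\eps\rfloor$. For $\zeta$ near $b'$,
  applying~\eqref{difference} $n$ times bounds $F(\zeta)$ in terms of
  $F(\zeta-n\eps)$. As $\zeta\to b'$ and $\eps\to0$, the point
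  $\zeta-n\eps$ tends to $a'$, and we get
  \begin{equation*}
    h(b')\le h(a')+\int_{[a',b']}(|\im\kappa|+2\delta)\,|d\zeta|.
  \end{equation*}
  Divide $[a,b]$ into finitely many such subsegments, combine the
  estimates, and let $\delta\to0$.
\end{proof}

\subsection{The Upper Bound Principle}
In section~\ref{sec:ubp}, we prove
\begin{Pro}[The Upper Bound Principle]\label{ubp}
  Let $f$ be a consistent solution in a regular domain $D$. Suppose that
  $f\sim e^{i\theta/\eps}\Psi_+$ in a nonempty subdomain of $D$, and
  that $h\le H$ in $D$. Then $f\sim e^{i\theta/\eps}\Psi_+$ in all of
  $D$, where $\theta$ and $\Psi_+$ are continued analytically.
\end{Pro}

\subsection{The Stokes Lemma}
\emph{Notations and assumptions.} Let $\sigma_1$, $\sigma_2$ and
$\sigma_3$ be the Stokes lines starting at $\zeta_0$, a branch point of
square root type. Let $\tilde\sigma_1$ be a compact initial arc of
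$\sigma_1$ that is vertical, also at $\zeta_0$, and contains no other
branch point.

Let $U$ be a simply connected neighborhood of $\tilde\sigma_1$, small
enough that $\zeta_0$ is its only branch point and the Stokes lines cut
it into three sectors. These are $S_1$ between $\sigma_1$ and
$\sigma_2$, $S_2$ between $\sigma_2$ and $\sigma_3$, and $S_3$ between
$\sigma_3$ and $\sigma_1$. We denote by $\Sigma$ the open sector of $U$
formed by $S_1$, $\sigma_2\setminus\{\zeta_0\}$ and $S_2$.

\smallskip\noindent\emph{The statement.} In section~\ref{sec:stokes}, we
prove
\begin{Th}[The Stokes Lemma]\label{stokes}
  Let $f$ be a consistent solution in $U$ such that
  $f\sim e^{i\theta/\eps}\Psi_+$ in $\Sigma$. Suppose that, in $S_1$
  near $\sigma_1$, the function $\im\kappa$ is positive if $S_1$ lies to
  the left of $\sigma_1$, and negative if it lies to the right.

  Then $f\sim e^{i\theta/\eps}\Psi_+$ in $U'\setminus\sigma_1$, where
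  $\theta$ and $\Psi_+$ are continued analytically from $\Sigma$. Here
  $U'$ is a neighborhood of $\tilde\sigma_1$, independent of $f$, with
  $\Sigma\subset U'\subset U$.
\end{Th}

\noindent\emph{A comment on the neighborhood.} The set $U'$ has the same
sector $\Sigma$ as $U$. So the assumed and the resulting asymptotics
refer to one and the same neighborhood $U'$, which can be arbitrarily
small. Passing from $U$ to $U'$ is the requirement of~\cite{FK} that the
neighborhood be sufficiently small; the proof given there also reduces
it, see the end of~\cite[\S9.2.3]{FK}.

For $U$ of arbitrary shape, this reduction cannot be avoided. Indeed,
suppose that $S_3$ reaches below the level $c=\inf_\Sigma\im\zeta$. The
consistent solutions $f$ and $(1+e^{2\pi i(\zeta-ic)/\eps})f$ have the
same standard behavior in $\Sigma$, and they cannot both have it in all
of $S_3$.

\section{The proof of the Upper Bound Principle}\label{sec:ubp}

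\subsection{The plan of the proof}
We use Vitali's theorem in the following form: a uniformly bounded
family of analytic functions on a domain of $\C^2$ that converges on a
nonempty open subset converges locally uniformly on the whole domain.

Let $G$ be the set of $p\in D$ such that $e^{-i\theta/\eps}F$ converges
uniformly in a neighborhood of $(p,E_0)$ as $\eps\to0$. This set is open
and nonempty, and it suffices to show that $G=D$. Indeed, by~\eqref{T}
and compactness, the left hand side of~\eqref{standard} then converges
with the required uniformity. Its limit is analytic in $(\zeta,E)$, so
it is the analytic continuation of $(\Psi_+,\partial_x\Psi_+)$ from the
given subdomain.

As $D$ is connected, we need only show that $G$ is closed in $D$. Fix
$p\in D\cap\overline G$. By Vitali's theorem, $p\in G$ as soon as
$e^{-i\theta/\eps}F$ is uniformly bounded near $(p,E_0)$ for small
$\eps$. We now prove this bound. All the estimates below are uniform for
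$(E,\eps)$ sufficiently close to $(E_0,0)$, and primes denote
derivatives in $\zeta$.

\subsection{A local inequality}
Near $(p,E_0)$, the eigenvalues of $M_0$ are distinct. So there is an
invertible analytic matrix $R(\zeta,E)$ such that
$R^{-1}M_0R={\rm diag}(e^{i\kappa},e^{-i\kappa})$. Put
\begin{equation*}
  u=(u_1,u_2)^{\rm t}=e^{-i\theta/\eps}R^{-1}F,\qquad
  g=(g_1,g_2)^{\rm t}=(u_1',\,u_2/\eps)^{\rm t}.
\end{equation*}
Since $\theta(\zeta+\eps)-\theta(\zeta)=\eps\kappa(\zeta)+O(\eps^2)$,
formulas~\eqref{T} and~\eqref{difference} give
\begin{equation*}
  u(\zeta+\eps)=
  \bigl({\rm diag}(1,e^{-2i\kappa(\zeta)})+O(\eps)\bigr)\,u(\zeta).
\end{equation*}
Subtract $u(\zeta)$ and divide by $\eps$. The two rows become
\begin{gather*}
  \int_0^1g_1(\zeta+s\eps)\,ds=O(|u(\zeta)|),\\
  g_2(\zeta+\eps)-g_2(\zeta)
  =(e^{-2i\kappa(\zeta)}-1)\,g_2(\zeta)+O(|u(\zeta)|).
\end{gather*}
On $[\zeta,\zeta+\eps]$, the function $g$ differs from $g(\zeta)$ by at
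most $\eps\max|g'|$. Moreover, $e^{-2i\kappa}-1$ stays away from zero
near $(p,E_0)$. Hence there are constants $C,r_0>0$ such that
\begin{equation}\label{local}
  |g(\zeta)|\le C|u(\zeta)|+C\eps\max_{[\zeta,\zeta+\eps]}|g'|,
  \qquad|\zeta-p|\le r_0.
\end{equation}

\subsection{The iteration}
Fix $r>0$ with $4r\le r_0$ and $12Cr\le1$. Then fix $a\in G$ with
$|a-p|<r$. As $a\in G$, the vector $u(a)$ is bounded. Put $L=4C+1$,
assume that $L\eps\le r$, and let
\begin{equation*}
  m(\rho)=\max_{|\zeta-p|\le\rho}|g(\zeta)|.
\end{equation*}
Let $r\le\rho\le2r$ and $|\zeta-p|\le\rho$. From
$u_1(\zeta)=u_1(a)+\int_a^\zeta g_1$ and $u_2=\eps g_2$, we get
\begin{equation}\label{u}
  |u(\zeta)|\le|u(a)|+3r\,m(\rho).
\end{equation}
By Cauchy's inequality on disks of radius $4C\eps$, the last term
in~\eqref{local} is at most $\frac14m(\rho+L\eps)$. As $3Cr\le\frac14$,
it follows that
\begin{equation*}
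  m(\rho)\le C|u(a)|+\tfrac12\,m(\rho+L\eps),\qquad r\le\rho\le2r.
\end{equation*}
Starting from $\rho=r$, we apply this inequality
$\lceil r/(L\eps)\rceil$ times and obtain
\begin{equation}\label{iterated}
  m(r)\le2C|u(a)|+2^{-r/(L\eps)}\,m(3r).
\end{equation}

\subsection{Completing the proof}
Here we use the assumption $h\le H$. By~\eqref{rates} and compactness,
it implies that, for any fixed $\delta>0$, one has
$|u|\le e^{\delta/\eps}$ in the disk $|\zeta-p|\le4r$ for $(E,\eps)$
close enough to $(E_0,0)$. Cauchy's inequality then gives
$m(3r)\le\eps^{-1}e^{\delta/\eps}$. Choose $\delta<(r/L)\log2$. The last
term in~\eqref{iterated} tends to zero, so $m(r)$ is bounded.
By~\eqref{u}, the functions $u$ and $e^{-i\theta/\eps}F=Ru$ are bounded
for $|\zeta-p|\le r$. This proves Proposition~\ref{ubp}.\qed

\section{The proof of the Stokes Lemma}\label{sec:stokes}
\noindent By Proposition~\ref{ubp}, we only have to show that $h\le H$
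near $\tilde\sigma_1$. We assume that $S_1$ lies to the left of
$\sigma_1$. For the other case, exchange left and right and reverse the
inequalities for $\im\kappa$.

\subsection{Preliminaries}
Continue $\kappa$ and $\theta$ from $\Sigma$ to $U\setminus\sigma_1$,
and define $\phi$ there by~\eqref{phi}. By~\eqref{t} and analytic
continuation along $\sigma_1$, the values of $\kappa-\kappa(\zeta_0)$ on
the two sides of $\sigma_1$ are opposite. So $\phi$ extends to a
continuous function on $U$ that vanishes on the three Stokes lines. As
$\kappa(\zeta_0)$ is real, $H-\phi$ is an affine function of $\im\zeta$.
Thus $H$ is also continuous on $U$ and, off $\sigma_1$,
\begin{equation}\label{slope}
  \frac{\partial H}{\partial\,\re\zeta}
  =\frac{\partial\phi}{\partial\,\re\zeta}=-\im\kappa.
\end{equation}

Let $S=U\setminus\Sigma$ be the sector $S_3$ together with its sides.
Call $a\in S$ an \emph{entry point} if it is a limit of points of
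$\Sigma$ lying on the horizontal line through $a$. Call $\zeta\in S$
\emph{accessible} if $S$ contains a horizontal segment, possibly reduced
to a point, that leads from an entry point to $\zeta$ and along which
$\phi$ does not decrease. We claim that
\begin{equation}\label{access}
  h(\zeta)\le H(\zeta)\quad\text{at every accessible point }\zeta.
\end{equation}
Indeed, $h\le H$ in $\Sigma$. By Lemma~\ref{growth} and the continuity
of $H$, this inequality extends to each entry point $a$. Along the
segment leading from $a$ to $\zeta$, formula~\eqref{slope} gives
$\int|\im\kappa|\,|d\zeta|=H(\zeta)-H(a)$. Applying Lemma~\ref{growth}
again, we get~\eqref{access}.

It remains to check that all the points of $S$ near $\tilde\sigma_1$ are
accessible.

\subsection{Away from the branch point}\label{sec:away}
Let $p\in\tilde\sigma_1\setminus\{\zeta_0\}$. The tangent vector
$\overline{\kappa-\kappa(\zeta_0)}$ is not horizontal at $p$, so the two
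boundary values of $\im\kappa$ at $p$ are nonzero. The left one is
positive by assumption, hence the right one is negative. Near $p$, the
points of $\sigma_1$ are entry points and, by~\eqref{slope}, $\phi$
increases as one moves from them to the right. So all the points of $S$
near $p$ are accessible, and $\phi>0$ in $S_3$ near $p$.

\subsection{Near the branch point}\label{sec:near}
Let $B$ be the disk of radius $2r$ centered at $\zeta_0$. For $r$ small
enough, the following three statements hold.
\begin{enumerate}
\item \emph{One has $\phi\ge0$ in $S\cap B$.} Indeed, near $\zeta_0$,
  the function $\phi$ vanishes only on the Stokes lines, and its sign in
  $S_3$ was found in section~\ref{sec:away}.
\item \emph{The point $\zeta_0-r$ lies in $\Sigma$.} Indeed, the sector
  $S$ has the opening $2\pi/3$ and lies on the right side of the
  vertical curve $\sigma_1$. Turning from $\sigma_1$ to this side, one
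  reaches the leftward direction only after an angle greater than $\pi$.
\item \emph{The set $Z=\{\zeta\in B:\im\kappa=0\}$ either is a
    horizontal radius of $B$ or meets each horizontal line at most
    once.} Indeed, in the coordinate~\eqref{t}, $Z$ is the arc $t\ge0$.
  The function $t\mapsto\im\zeta(t)$ is real analytic at $0$, so it is
  constant or strictly monotone for small $t\ge0$.
\end{enumerate}

Take $\zeta\in S$ so close to $\zeta_0$ that $|\zeta-\zeta_0|<r$ and
$\zeta-r\in\Sigma$. Let $[a,b]$ be the connected component of
$S\cap[\zeta-r,\zeta+r]$ that contains $\zeta$. As $a\ne\zeta-r$, the
point $a$ is an entry point. It lies on a Stokes line, so $\phi(a)=0$.
If $\phi$ is monotone on $[a,\zeta]$, then, by~(1), it does not
decrease, and $\zeta$ is accessible from $a$.

Otherwise, $\im\kappa$ changes sign between $a$ and $\zeta$. Then $Z$ is
not a horizontal radius and, by~(3), $\im\kappa$ has only one zero on
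$[a,b]$. By~(1), $\phi$ increases up to this zero and decreases after
it. In particular, $\phi$ decreases on $[\zeta,b]$, and
\begin{equation}\label{b}
  0\le\phi(b)\le\phi(\zeta).
\end{equation}
Also by~(3), $\im\kappa$ does not vanish on $(\zeta_0,\zeta_0+r]$, so
$\phi(\zeta_0+r)\ne0=\phi(\zeta_0)$. Therefore
$|\phi(\zeta+r)|>\phi(\zeta)$ if $\zeta$ is close enough to $\zeta_0$,
and then~\eqref{b} shows that $b\ne\zeta+r$. Hence $b$ is an entry
point, and $\zeta$ is accessible from $b$.

\subsection{Completing the proof}
By sections~\ref{sec:away} and~\ref{sec:near}, the arc $\tilde\sigma_1$
has a thin neighborhood $U''\subset U$, cut into three sectors by the
Stokes lines, such that every point of $S\cap U''$ is accessible. Its
choice does not involve $f$. Put $U'=\Sigma\cup U''$. By~\eqref{access},
one has $h\le H$ in the regular domain $U'\setminus\sigma_1$, and $f$
has standard behavior in its subdomain $\Sigma$. Theorem~\ref{stokes}
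now follows from Proposition~\ref{ubp}.\qed

\end{document}
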